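\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\tl}{\tilde\ell}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title{Invariant measure of gaps in degenerate competing systems\\ with any number of particles, and affine Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider obliquely reflected Brownian motions with a covariance of corank one, in an orthant of any dimension. The gaps between competing particles whose two extreme ranks are ballistic are the basic example. Under a condition on pairs of faces, we compute the invariant density, normalizing constant included, as a theta series over an affine Weyl group. The three-particle formula of Franceschi, Ichiba, Karatzas and Raschel comes from the smallest such group. In dimension at least three, when every collision increases the spread, our condition is also necessary for the density to be a series of exponentials. For $N$ standard Brownian particles between two ballistic ones, we find all the collision rules for which the density is such a series, and we give it in closed form.
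\end{abstract}

\section{Introduction and main results}

\subsection{Degenerate competing particle systems}

Ichiba and Karatzas \cite{IK} introduced a system of three competing particles in which only the middle one diffuses, and asked for the invariant measure of its gaps. Franceschi, Ichiba, Karatzas and Raschel \cite{FIKR} found it. The density is a combination of two series of exponentials, built by the compensation approach of \cite{AWZ}, and its boundary values are derivatives of a theta function. Dreyfus, Flin and Franceschi \cite{DFF} then treated asymmetric collisions. Both papers rely on complex analysis in one variable, which confines them to three particles. We address the following questions. \emph{Which degenerate systems with more particles can be solved in this way, and what is their invariant measure?}

Let $N\ge1$, and consider ranked particles $X_0\ge X_1\ge\dots\ge X_{N+1}$ which collide as in \cite{KPS}:
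\begin{equation}\label{eq:particles}
dX_j=\delta_j\,dt+\sigma_j\,dB_j+q_j\,dL_j-(1-q_{j-1})\,dL_{j-1}.
\end{equation}
The $B_j$ are independent standard Brownian motions, $L_{-1}=L_{N+1}=0$, and $L_i$ is a continuous nondecreasing process which grows only when the gap $Z_i=X_i-X_{i+1}$ vanishes. We take $\sigma_0=\sigma_{N+1}=0$ and $\sigma_1,\dots,\sigma_N>0$. As in \cite{FIKR}, the drifts are ordered: $\delta_0<\dots<\delta_{N+1}$. The collision parameters $q_0,\dots,q_N$ lie in $[0,1]$, and there is no pair $i<j$ with $q_i=0$ and $q_j=1$. A collision is \emph{symmetric} if $q_i=\frac12$ and \emph{one-sided} if $q_i\in\{0,1\}$. The system of \cite{FIKR} has $N=1$ and symmetric collisions.

We work in a larger class. Put $I=\{0,\dots,N\}$ and $d=N+1$, and let
\begin{equation}\label{eq:SRBM}
Z(t)=z+B(t)-bt+RL(t)\in\R_+^d
\end{equation}
be the reflected Brownian motion of Harrison and Reiman \cite{HR}. Here $B$ has covariance $\Sigma$, and $L_i$ grows only on the face $F_i=\{z\in\R_+^d:z_i=0\}$. The following assumptions are in force throughout.
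\begin{itemize}
\item $\Sigma_{ij}=\langle n_i,n_j\rangle$, where $n_0,\dots,n_N$ span $\R^N$, $\langle n_i,n_j\rangle\le0$ for $i\ne j$, and $\sum_ia_in_i=0$ for some $a\in(0,\infty)^d$.
\item $R=\mathrm{Id}-Q$, where $Q\ge0$ has zero diagonal and spectral radius less than $1$. Thus $R^{-1}\ge0$, and the principal minors of $R$ are positive.
\item $b\in(0,\infty)^d$.
\end{itemize}
There is then a unique invariant probability measure $\bpi$ \cite{KW}. (We only use uniqueness, which is proved in the Appendix.) The \emph{spread} $h(z)=a\cdot z$ carries no noise. Writing $R_i$ for the $i$th column of $R$, we call $h(R_i)$ the \emph{level} of $i$.

The gaps of \eqref{eq:particles} satisfy these assumptions, with $b_i=\delta_{i+1}-\delta_i$, $Q_{i-1,i}=q_i$, $Q_{i+1,i}=1-q_i$ and $h(Z)=X_0-X_{N+1}$. Their levels are $q_0,0,\dots,0,1-q_N$.

\subsection{Main results}

A density $p$ is a \emph{series of exponentials} if
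\begin{equation}\label{eq:series}
p(z)=\sum_{x\in S}c(x)\,e^{-x\cdot z},\qquad z\in\R_+^d\setminus\{0\},
\end{equation}
where $S\subset(0,\infty)^d$ has finitely many points in each bounded set, the $c(x)$ are nonzero reals, and the series converges absolutely. For $x\in\R^d$ set
\[
K(x)=\tfrac12x\cdot\Sigma x-b\cdot x,\qquad \ell_i(x)=R_i\cdot x,\qquad
t_i(x)=\frac{2\,(b-\Sigma x)_i}{\Sigma_{ii}},\qquad s_ix=x+t_i(x)e_i .
\]
The affine involution $s_i$ changes only $x_i$ and preserves the kernel $K$. Let $W$ be the group generated by all the $s_i$, and $W_{ij}$ the group generated by $s_i$ and $s_j$. For $i\ne j$ put $\rho_{ij}=Q_{ji}|n_i|/|n_j|$. When $d\ge3$, define angles $\xi_{ij}\in(0,\frac\pi2]$ and $\varphi_{ij}\in[\xi_{ij},\pi)$ by
\begin{equation}\label{eq:angles}
\cos\xi_{ij}=-\frac{\langle n_i,n_j\rangle}{|n_i||n_j|},\qquad
\rho_{ij}=\frac{\sin(\varphi_{ij}-\xi_{ij})}{\sin\varphi_{ij}}=\cos\xi_{ij}-\sin\xi_{ij}\cot\varphi_{ij}.
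\end{equation}

For $d\ge3$, we call $(\Sigma,R,b)$ \emph{integrable} if, for each pair $i\neq j$, the number $m_{ij}=\pi/\xi_{ij}$ is an integer and one of the following holds:
\begin{itemize}
\item[(M)] $\varphi_{ij}$ and $\varphi_{ji}$ are integer multiples of $\xi_{ij}$;
\item[(Y)] $\ell_j$ is a positive multiple of $\ell_i\circ g$ for some $g\in W_{ij}$.
\end{itemize}
Condition (M) says that both reflection directions lie on mirrors of $W_{ij}$, and (Y) is a condition of Yang--Baxter type. For $d=2$, integrable means that $\rho_{01},\rho_{10}\in\{\frac m{m+1}:m=0,1,2,\dots\}$.

\medskip
\noindent\textbf{A):} Our main result solves every integrable model with one formula. For $w=s_{i_l}\cdots s_{i_1}\in W$ and $x\in\R^d$, put $x^{0}=x$, $x^{r}=s_{i_r}x^{r-1}$, and
\begin{equation}\label{eq:cw}
c_w(x)=(-1)^l\prod_{i\in I}\ell_i(x)\prod_{r=1}^l\frac{\ell_{i_r}(x^{r})}{\ell_{i_r}(x^{r-1})}.
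\end{equation}

\begin{theorem}[Density of the invariant measure]\label{thm:main}
Assume that $(\Sigma,R,b)$ is integrable. The rational function $c_w$ does not depend on the word chosen for $w$, and it is regular at $0$. The density of $\bpi$ is the series of exponentials
\begin{equation}\label{eq:main}
p(z)=\frac{(-1)^d}{\det R}\sum_{w\in W}c_w(0)\,e^{-(w0)\cdot z}.
\end{equation}
If some level is negative, the sum is finite. Otherwise, $p$ and each of its derivatives are $O(e^{-\gamma/h(z)})$ as $z\to0$, for some $\gamma>0$.
\end{theorem}

A product formula for $c_w$, with all cancellations carried out, is given in \eqref{eq:product}. The group $W$ is an affine Weyl group, and every irreducible type occurs. For instance, let $\Sigma$ be the Cartan matrix of type $\tilde A_N$ ($N\geq2$), $\tilde D_N$ or $\tilde E_N$. Orient any subset of the edges of the Dynkin diagram without creating a directed cycle, and let $Q$ be the resulting adjacency matrix. Then (M) holds for every $b$. It also holds for the four-particle system with $(\sigma_1^2,\sigma_2^2)=(3,1)$ and $q=(\frac13,\frac12,0)$, which has type $\tilde G_2$.

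The system of \cite{FIKR} has type $\tilde A_1$. With $\lambda_1=2b_0$ and $\lambda_2=2b_1$, formulas \eqref{eq:main} and \eqref{eq:product} give
\[
p(z)=\frac4{3\lambda_1\lambda_2}\sum_{w\in W,\ x=w0}\sgn(w)\Bigl(x_0-\frac{x_1}2\Bigr)\Bigl(x_1-\frac{x_0}2\Bigr)(x_0-\lambda_1)(x_1-\lambda_2)\,e^{-x\cdot z}.
\]
The two series of \cite[Thm.~3]{FIKR} are the two halves of this orbit. The constants $C$ and $C'$ found there are the first nonzero coefficients in each half.

\medskip
\noindent\textbf{B):} The second result shows that affine Weyl groups are forced by the problem. It needs no genericity assumption.

\begin{theorem}[Necessity]\label{thm:converse}
Let $d\ge3$ and assume that all levels are positive. Then $\bpi$ has a density which is a series of exponentials if and only if $(\Sigma,R,b)$ is integrable.
\end{theorem}

\noindent\textbf{C):} The inner collisions of \eqref{eq:particles} have level zero, so these systems require a separate classification.

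\begin{theorem}[Particle systems]\label{thm:particles}
Let $N\ge2$.
\begin{itemize}
\item[(i)] Suppose that $\sigma_1=\dots=\sigma_N=1$. Then $\bpi$ has a density which is a series of exponentials if and only if $q_0,q_N\in\{0,1\}$ and one of the following holds:
\begin{itemize}
\item[(a)] $q_1,\dots,q_{N-1}\in\{0,1\}$;
\item[(b)] $q_1=\dots=q_{N-1}=\frac12$, and $\delta_1,\dots,\delta_N$ is an arithmetic progression.
\end{itemize}
\item[(ii)] If all the collisions are symmetric, then $\bpi$ has no such density, whatever $\sigma_1,\dots,\sigma_N$ may be.
\end{itemize}
\end{theorem}

In the cases of (i), the series \eqref{eq:main} can be written with Gamma functions. After a change of frame and Brownian scaling, we may assume $\delta_0=0$ and $\delta_{N+1}=\frac12$. Write $y_j=z_0+\dots+z_{j-1}$, $\partial_i=\partial/\partial z_i$, and
\[
\Theta[P](z)=\sum_{v}\sgn(v)\,P(v)\exp\Bigl(\sum_{j=1}^N(v_j-\delta_j)y_j-h(z)\sum_{j=1}^N(v_j^2-\delta_j^2)\Bigr).
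\]
The sum runs over the $v\in\R^N$ such that $v_j\in\epsilon_j\delta_{\tau(j)}+\Z$ for some permutation $\tau$ and signs $\epsilon_j$, and $\sgn(v)=\sgn(\tau)\prod_j\epsilon_j$. Below, $P^*$ is the value of $P$ at $(\delta_1,\dots,\delta_N)$ once the factors $1/\Gamma(0)$ have been deleted.

\begin{corollary}[Closed forms]\label{cor:closed}
\textup{(a)} In case (a) there is $r\in\{0,\dots,N+1\}$ such that $q_i=1$ for $i<r$ and $q_i=0$ for $i\ge r$. Let
\[
\frac1{P(v)}=\prod_{j=1}^N\Bigl[\ \prod_{1\le i<r}\Gamma(\delta_i+v_j)\Gamma(\delta_i-v_j+\mathbf 1_{j>i})\prod_{r<i\le N}\Gamma(1-\delta_i-v_j)\Gamma(v_j-\delta_i+\mathbf 1_{j<i})\Bigr].
\]
Then $p=\partial_0\partial_N\Theta[P]/P^*$, where $\partial_0$ is omitted if $r=0$ and $\partial_N$ is omitted if $r=N+1$.

\textup{(b)} In case (b), with $q_0=1$, $q_N=0$ and $\beta=\delta_2-\delta_1$, let
\[
P(v)=\prod_{i<j}\Phi(v_j-v_i)\Phi(v_j+v_i),\qquad \Phi(t)=\frac1{\Gamma(t-\beta)\Gamma(1-t-\beta)}.
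\]
Then $p=\partial_0\partial_N\Theta[P]/(NP^*)$.
\end{corollary}

In (a) the function $P$ factorizes over $j$, so $\Theta[P]$ is an $N\times N$ determinant of theta-type series.

Our results do not give a formula for the fully symmetric system with four or more particles. Theorem~\ref{thm:particles}(ii) shows that such a formula would have to be of a different kind from that of \cite{FIKR}.

\medskip
\noindent\textbf{D):} Let us relate these results to earlier work. For nondegenerate covariances, finite sums of exponentials were found by Harrison and Williams \cite{HW} under skew symmetry, by Dieker and Moriarty \cite{DM} in wedges, and by FitzGerald and Warren \cite{FW} for one-sided collisions with a wall. For $R=\mathrm{Id}$, formula \eqref{eq:main} amounts to the reflection principle in an affine Weyl chamber; see Defosseux \cite{Def}. The coefficients \eqref{eq:cw} have the form of Bethe amplitudes. Hartwig and Stokman \cite{HS} constructed Bethe functions on affine Weyl groups for delta potentials, which correspond to normal reflection. Compensation for lattice walks in higher dimension was studied in \cite{vH}, under conditions that exclude diffusive scaling of the kind considered here only in the sense that they are imposed on the individual jumps.

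The proofs borrow three ideas: the decoupling functions of Tutte's method \cite{BEFHR,FIKR}, the numbers game \cite{Moz}, and Kato's inequality \cite{Kato}. Lu and Zhu \cite{LZ} proved that signed solutions of the basic adjoint relationship are multiples of the invariant measure when $\Sigma$ is nonsingular. They use a one-sided mollifier, as we do in the Appendix, and they report a first approach through a Kato-type inequality. Since our $\Sigma$ is singular, we prove what we need directly.

\medskip
\noindent\textbf{Preview:} Section~\ref{sec:prelim} studies the kernel and the adjoint equations. Section~\ref{sec:dec} computes the coefficients $c_w$. Theorem~\ref{thm:main} and Corollary~\ref{cor:closed} are proved in Section~\ref{sec:comp}, where the main points are the behaviour of the series at the origin and its total mass. Section~\ref{sec:nec} contains the necessity statements. The letters $C$ and $\gamma$ denote positive constants which may change from line to line.

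\section{Preliminary analytical results}\label{sec:prelim}

\subsection{The kernel and its group}\label{sec:kernel}

Put $k(x)=\sum_ix_in_i\in\R^N$, so that $K(x)=\frac12|k(x)|^2-b\cdot x$. The map $x\mapsto(k,K)$ is a bijection from $\R^d$ onto $\R^N\times\R$, with inverse
\begin{equation}\label{eq:param}
x=\frac{|k|^2-2K}{2h(b)}\,a+\Lambda k
\end{equation}
for a linear map $\Lambda$. In these coordinates, $s_i$ acts on $k$ as the orthogonal reflection in the hyperplane $\langle n_i,k\rangle=b_i$. These $d$ hyperplanes bound a simplex $\mathcal A$, which contains $0$ in its interior and has dihedral angles $\xi_{ij}$.

Suppose that $d=2$, or that all the $\pi/\xi_{ij}$ are integers. Then $W$ is an affine Weyl group with alcove $\mathcal A$; see \cite[Ch.~6]{Dav} and \cite[Ch.~4]{Hum}. Its translations form a lattice of rank $N$ and of finite index, and $w\mapsto w0$ is injective. We write $|w|=|k(w0)|=|w^{-1}|$, and $\supp w$ for the set of letters in a reduced word of $w$. For $J\subsetneq I$, the group $W_J=\{w:\supp w\subset J\}$ is finite. If $t_j(x)>0$ for all $j$, then $t_{i_r}(x^{r-1})>0$ at every step of a reduced word. Hence
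\begin{equation}\label{eq:supp}
(wx)_j>x_j\ \text{ for }j\in\supp w,\qquad (wx)_j=x_j\ \text{ otherwise.}
\end{equation}
By \eqref{eq:param}, for $x$ in a bounded set and $z\in\R_+^d$,
\begin{equation}\label{eq:gauss}
(wx)\cdot z\ge(\gamma|w|^2-C)\,h(z),\qquad |wx|\le C(1+|w|^2).
\end{equation}

Let $u$ be an affine function on $\R^d$, with partial derivatives $u_j$. Then
\begin{equation}\label{eq:game}
u\circ s_j=u+u_jt_j .
\end{equation}
The \emph{level} $h(\nabla u)$ of $u$ is constant on $W$-orbits. By \eqref{eq:param}, on the quadric $\{K=0\}$,
\begin{equation}\label{eq:level}
u=\frac{h(\nabla u)}{2h(b)}\,|k|^2+\text{an affine function of }k .
\end{equation}
A function of level zero is an affine function of $k$ on all of $\R^d$.

Let $d\geq3$ and fix $i\ne j$. The group $W_{ij}$ acts as a dihedral group on each plane $x+\operatorname{span}(e_i,e_j)$, with the metric given by $\Sigma$. Let $\bar u\in\operatorname{span}(n_i,n_j)$ be defined by $\langle n_i,\bar u\rangle=u_i$ and $\langle n_j,\bar u\rangle=u_j$. Composing $u$ with $s_i$ or $s_j$ reflects $\bar u$ in a side of the wedge $\{\langle n_i,\cdot\rangle\ge0,\ \langle n_j,\cdot\rangle\ge0\}$, whose angle is $\xi_{ij}$. The map $u\mapsto\bar u$ is injective on each $W_{ij}$-orbit. By \eqref{eq:angles}, $\varphi_{ij}$ is the angle from the side $\langle n_i,\cdot\rangle=0$ to $\bar\ell_i$, measured through the wedge. In particular, when $\xi_{ij}=\pi/m_{ij}$, we have $\varphi_{ij}\in\xi_{ij}\Z$ if and only if $\ell_i$ is fixed by a reflection of $W_{ij}$.

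\subsection{The adjoint equations}

Introduce the operators $\cG=K(\nabla)$, $\cG^*=K(-\nabla)$ and $D_i=(\ell_i\circ s_i)(-\nabla)$, and the bilinear form
\[
\cB(f,p)=\int_{\R_+^d}(\cG f)\,p+\frac12\sum_i\Sigma_{ii}\int_{F_i}(R_i\cdot\nabla f)\,p .
\]
Faces and edges $F_{ij}=F_i\cap F_j$ carry Lebesgue measure. Integrating by parts in the orthant and then in each face, as in \cite{HW}, we obtain
\begin{equation}\label{eq:green}
\cB(f,p)=\int_{\R_+^d}f\,\cG^*p+\frac12\sum_i\Sigma_{ii}\int_{F_i}f\,D_ip+\sum_{i<j}\kappa_{ij}\int_{F_{ij}}fp,
\end{equation}
where $\kappa_{ij}=\Sigma_{ij}-\frac12(\Sigma_{ii}R_{ji}+\Sigma_{jj}R_{ij})$. For $d\ge3$, \eqref{eq:angles} shows that $\kappa_{ij}$ is a nonzero multiple of $\cot\varphi_{ij}+\cot\varphi_{ji}$, so that
\begin{equation}\label{eq:kappa}
\kappa_{ij}=0\iff\varphi_{ij}+\varphi_{ji}=\pi .
\end{equation}
For $\lambda\in\R$ we consider the system
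\begin{equation}\label{eq:pde}
\cG^*p=\lambda p,\qquad D_ip=0\ \text{ on }F_i,\qquad \kappa_{ij}\,p=0\ \text{ on }F_{ij}.
\end{equation}
We say that $p$ is \emph{Schwartz} if it is smooth on the closed orthant and all its derivatives decay rapidly.

\begin{lemma}[Kato inequality]\label{lem:kato}
Let $p$ be real and smooth on $\R_+^d\setminus\{0\}$. Suppose that it satisfies \eqref{eq:pde} there, except that on some faces the condition $D_ip=0$ may be replaced by $p=0$. Then
\[
\cB(f,|p|)\ge\lambda\int f|p|
\]
for all smooth $f\ge0$ with compact support avoiding $0$. If $p$ is Schwartz, this holds for all $f\geq0$ in $C_b^2$.
\end{lemma}

\begin{proof}
Let $\chi(s)=\sqrt{s^2+\varepsilon^2}-\varepsilon$. This function is convex, $\chi(0)=\chi'(0)=0$, and $|\chi(s)-s\chi'(s)|\le\min(\varepsilon,|s|)$. Therefore $\cG^*\chi(p)\ge\lambda p\chi'(p)$, and $\kappa_{ij}\chi(p)=0$ on $F_{ij}$. Under either boundary condition, $D_i\chi(p)=t_i(0)\bigl(\chi(p)-p\chi'(p)\bigr)$ on $F_i$. Apply \eqref{eq:green} to $\chi(p)$ and let $\varepsilon\to0$.
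\end{proof}

\begin{proposition}[Characterization of the density]\label{prop:char}
\textup{(i)} A real Schwartz solution of \eqref{eq:pde} with $\lambda=0$ and $\int p=1$ is the density of $\bpi$.

\textup{(ii)} If $\bpi$ has a density which is smooth on $\R_+^d\setminus\{0\}$, then this density satisfies \eqref{eq:pde} there, with $\lambda=0$.
\end{proposition}

\begin{proof}
(i) Let $f\in C_b^2$ and apply Lemma~\ref{lem:kato} to $\|f\|_\infty\pm f$. Since $\cB(1,|p|)=0$, we get $\cB(f,|p|)=0$. Also $\cB(f,p)=0$ by \eqref{eq:green}, so $\cB(f,p^\pm)=0$. By Lemmas~\ref{lem:unique} and~\ref{lem:BAR} of the Appendix, $p^+dz$ and $p^-dz$ are both multiples of $\bpi$. They are mutually singular and $\int p=1$, so $p^-=0$.

(ii) By It\^o's formula, $\int\cG f\,d\bpi+\sum_i\int R_i\cdot\nabla f\,d\nu_i=0$, where $\nu_i(A)=\mathbb E^{\bpi}\int_0^1\mathbf 1_A(Z)\,dL_i$ is a finite measure on $F_i$. Put $\mu_i=\nu_i-\frac12\Sigma_{ii}\,p|_{F_i}$. For $f$ with compact support avoiding $0$, the right side of \eqref{eq:green} then equals $-\sum_i\int R_i\cdot\nabla f\,d\mu_i$. Interior test functions give $\cG^*p=0$. Near an inner point of $F_i$, functions of the form $z_if$ give $\mu_i=0$, and general $f$ then give $D_ip=0$. Near an inner point of $F_{ij}$, the functions $z_if$ and $z_jf$ give $\mu_i=\mu_j=0$, because $R_{ij}R_{ji}\ne1$. General $f$ then give $\kappa_{ij}p=0$.
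\end{proof}

\section{Decoupling}\label{sec:dec}

In Sections~\ref{sec:dec} and~\ref{sec:comp} the data are integrable. Let $\tl_i$ be the positive multiple of $\ell_i$ whose level is $\pm1$ or, if the level is zero, whose gradient in $k$ has norm $1$. This normalization is $W$-invariant, so (Y) reads $\tl_j=\tl_i\circ g$.

We call $u(0)$ the \emph{height} of an affine function $u$. We say that $j$ is an \emph{ascent} of $u$ if $u_j>0$, and a \emph{descent} if $u_j<0$. Since $t_j(0)>0$, \eqref{eq:game} shows that the move $u\mapsto u\circ s_j$ raises the height at an ascent, lowers it at a descent, and fixes $u$ otherwise. The function $\tl_i$ has height $0$, and $i$ is its only ascent.

\subsection{Pairs of faces}

Let $d\ge3$, fix $i\neq j$, and write $\xi=\xi_{ij}=\pi/m$. Join $u$ to $u\circ s_i$ and to $u\circ s_j$. The $W_{ij}$-orbit of a function with $\bar u\ne0$ is then a path with $m$ vertices if $\bar u$ lies on a mirror, and a $2m$-gon otherwise. The edges are labelled $i$ and $j$ alternately. There is one bottom vertex, for which $\bar u$ lies in the wedge, and one top vertex. The height increases strictly from bottom to top, along the path or along either side of the polygon.

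\begin{lemma}[Decoupling polynomial of a pair]\label{lem:pair}
We have $\varphi_{ij}+\varphi_{ji}=r\xi$ for an integer $r\le m$. There is a product $P_{ij}$ of $r$ nonzero affine functions such that $P_{ij}/\ell_i$ is $s_i$-invariant and $P_{ij}/\ell_j$ is $s_j$-invariant. Moreover, $j$ is not a descent of $\ell_i\circ s_i$.
\end{lemma}

\begin{proof}
Under (M), $\ell_i$ is vertex number $\varphi_{ij}/\xi$ of its path, counted from the bottom. The product of $\ell_i$ and the vertices below it is $s_j$-invariant, and its quotient by $\ell_i$ is $s_i$-invariant. Multiplying it by the analogous product for $\ell_j$ gives $P_{ij}$.

Under (Y), $\tl_i$ and $\tl_j$ lie in one orbit and have the same height. They are distinct because $R$ is invertible. So the orbit is a polygon, and they lie on opposite sides of it. The vertices of height at most $0$ form an arc, which is left through the edge $i$ at $\tl_i$ and through the edge $j$ at $\tl_j$. Their product $P_{ij}$ has the required invariances, and their number $r$ is odd. On the orbit, the height is an affine function of $\bar u$. Hence these vertices occupy $r$ consecutive chambers of the plane, including the wedge, with $\tl_i$ and $\tl_j$ in the extreme ones. The two extreme vectors therefore differ by a rotation through $(r-1)\xi$, which means that $\varphi_{ij}+\varphi_{ji}-\xi=(r-1)\xi$.

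In both cases
\[
0<1-R_{ij}R_{ji}=1-\rho_{ij}\rho_{ji}=\frac{\sin\xi\,\sin((r-1)\xi)}{\sin\varphi_{ij}\sin\varphi_{ji}},
\]
so $r\le m$. It follows that $\varphi_{ij}\le\pi-\xi$. The $j$th derivative of $\ell_i\circ s_i$ is a positive multiple of $\sin(\varphi_{ij}+\xi)$, so it is nonnegative.
\end{proof}

\subsection{The whole group}

Partition $I$ into \emph{classes}, the connected components of the graph whose edges are the pairs satisfying (Y). For $d=2$ the classes are singletons. The $\tl_i$ of one class lie in one $W$-orbit. Let $\cO$ be the disjoint union of these orbits, with one copy for each class, and regard $\tl_i$ as an element of the copy attached to its class. Set
\[
\cN=\{u\in\cO:u(0)\le0\}.
\]

\begin{lemma}[Decoupling lemma]\label{lem:global}
For every $i\in I$,
\begin{equation}\label{eq:cut}
\cN\circ s_i=\bigl(\cN\setminus\{\tl_i\}\bigr)\cup\{\tl_i\circ s_i\}.
\end{equation}
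There are $\eta>0$ and a compact neighbourhood $U$ of $0$ on which all the $t_j$ are positive, $u\ge\eta$ for all $u\in\cO\setminus\cN$, and $u\le-\eta$ for all $u\in\cN$ other than the $\tl_i$.
\end{lemma}

\begin{proof}
We work in the orbit attached to one class. Call the edges $\{\tl_i,\tl_i\circ s_i\}$, with $i$ in this class, \emph{special}. Let $\cN'$ be the set of functions reached from the $\tl_i$ by descents, and $\cP'$ the set reached from the $\tl_i\circ s_i$ by ascents.

We claim that an ascent from $u\in\cN'$ stays in $\cN'$ unless its edge is special. We use downward induction on the height. This is legitimate at nonzero level, since by \eqref{eq:level} a bounded interval contains only finitely many heights. At level zero there are finitely many gradients, so the increments of height are bounded below, and the induction is again legitimate.

Let $j$ be an ascent of $u\in\cN'$. If $u$ is one of the $\tl_i$, the edge is special. Otherwise $u$ has an ascent $j'$ with $u\circ s_{j'}\in\cN'$, and we may assume $j'\ne j$. This cannot happen for $d=2$. Indeed, by \eqref{eq:game} the pairs $(u_0/|n_0|,u_1/|n_1|)$ are then a fixed positive multiple of pairs of integers with sum $1$, so no $u$ has two ascents or two descents. Hence $d\geq3$, and $u$ is the bottom of a polygon for $W_{jj'}$. Climb the side which starts with $j'$. By induction we stay in $\cN'$ until we reach the top or meet a special edge.
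\begin{itemize}
\item If we reach the top, we descend the other side and find $u\circ s_j\in\cN'$.
\item If we meet a special edge, then one of $\tl_j,\tl_{j'}$ lies on the polygon. The pair does not satisfy (M), so it satisfies (Y). The second of these two functions then lies on the other side, strictly above $u$. Descending from it gives $u\circ s_j\in\cN'$.
\end{itemize}
This proves the claim.

By Lemma~\ref{lem:pair}, or by the remark above if $d=2$, the index $i$ is the only descent of $\tl_i\circ s_i$. The same argument with heights reversed shows that a descent from $\cP'$ stays in $\cP'$ unless its edge is special. Thus $\cN'\cup\cP'$ is stable under $W$, and is the whole orbit. Heights are at most $0$ on $\cN'$ and positive on $\cP'$, and only special edges join the two sets. This gives \eqref{eq:cut}.

Finally, choose $U$ and $\eta$ so that all $t_j>0$ on $U$, and so that the asserted bounds hold for the finitely many neighbours of the $\tl_i$. By \eqref{eq:game} the bounds propagate along descents and ascents respectively.
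\end{proof}

The product of all $u\in\cN$ plays the role of a decoupling function. It may be infinite, but we only need the finite products
\[
G_w=\prod_{u\in(\cN\circ w)\setminus\cN}u\ \Big/\prod_{u\in\cN\setminus(\cN\circ w)}u .
\]
By \eqref{eq:cut}, the numerator and the denominator have the same number of factors, and $G_{s_iw}(x)=G_w(x)\,\ell_i(s_iwx)/\ell_i(wx)$. Therefore, for any word representing $w$,
\begin{equation}\label{eq:product}
c_w(x)=\sgn(w)\,G_w(x)\prod_{i\in I}\ell_i(x).
\end{equation}
Note that $u\in\cN\circ w$ if and only if $u(w^{-1}0)\le0$.

\begin{proposition}[Compensation coefficients]\label{prop:coef}
\begin{itemize}
\item[(i)] The function $c_w$ is regular on $U$. It remains regular after division by all the $\ell_i$ such that $\ell_i(w^{-1}0)\le0$. These include the $\ell_i$ with $i\notin\supp w$.
\item[(ii)] $c_w(x)\,\ell_i(s_iwx)+c_{s_iw}(x)\,\ell_i(wx)=0$.
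\item[(iii)] If $d\ge3$ and $\kappa_{ij}\ne0$, then $\sum_{g\in W_{ij}}c_{gw}(x)=0$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By Lemma~\ref{lem:global}, the only factors of the denominator of $G_w$ that can vanish on $U$ are the $\tl_i$. The factor $\tl_i$ occurs exactly when $\ell_i(w^{-1}0)>0$. If $i\notin\supp w$, then by \eqref{eq:supp} the vector $w^{-1}0$ is nonnegative and its $i$th coordinate is zero, so $\ell_i(w^{-1}0)\le0$.

(ii) This is the definition \eqref{eq:cw}.

(iii) By (ii) and Lemma~\ref{lem:pair}, $c_{gw}(x)/c_w(x)=\sgn(g)P_{ij}(gwx)/P_{ij}(wx)$ as rational functions. On each plane parallel to $\operatorname{span}(e_i,e_j)$, the polynomial $\sum_g\sgn(g)P_{ij}\circ g$ vanishes on the $m_{ij}$ mirrors. Its degree is at most $r$, and $r<m_{ij}$ by \eqref{eq:kappa}. Hence it is zero.
\end{proof}

Let $I_0$ be the set of indices of level zero; it is a union of classes. Let $G_w^0$ be the part of $G_w$ which comes from these classes, and put $c_w^0=\sgn(w)\,G_w^0\prod_{i\in I_0}\ell_i$. Then (ii) and (iii) hold for $c_w^0$ when $i,j\in I_0$, with the same proofs. For $i\notin I_0$ we have $c^0_{s_iw}=-c_w^0$.

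\begin{lemma}[Growth]\label{lem:growth}
For $x\in U$ we have $|c_w^0(x)|\le Ce^{C|w|}$.
\end{lemma}

\begin{proof}
A translation of $W$ changes a function of level zero by a constant. So the level-zero part of $\cO$ is a finite union of sets $u+H$, where $H$ is a nonzero subgroup of $\R$. No height lies in $(0,\eta)$, so these subgroups are discrete. Hence at most $C(1+s)$ of these functions satisfy $|u(0)|\le s$. They also satisfy $|u(x)-u(0)|\le C$ on $U$.

Let $n$ be the number of factors in the numerator of $G_w^0$. Each of them satisfies $u(w^{-1}0)\le0<u(0)$, so $|u|\le C(1+|w|)$ on $U$. After cancelling the $\tl_i$, the denominator has $n'\geq n-d$ factors, and the $l$th smallest is at least $\gamma l$ in absolute value. Thus $|c_w^0(x)|\le\bigl(C(1+|w|)\bigr)^{n'+d}/n'!$, which gives the claim.
\end{proof}

\section{The density via the compensation approach}\label{sec:comp}

To compute the mass of \eqref{eq:main} we shall move the starting point of the orbit. For $x\in U$, set
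\[
p_x(z)=\sum_{w\in W}c_w(x)\,e^{-(wx)\cdot z}.
\]
The exponentials attached to $w$ and $s_iw$ agree on $F_i$, and those attached to a coset $W_{ij}w$ agree on $F_{ij}$. By Proposition~\ref{prop:coef}, $p_x$ therefore satisfies \eqref{eq:pde} with $\lambda=K(x)$ away from the origin, provided that the series converges absolutely with its derivatives.

\subsection{Behaviour at the origin}

\begin{proposition}[Flatness]\label{prop:flat}
Assume that all levels are nonnegative. The series $p_x$ converges absolutely, with all its derivatives, on $\R_+^d\setminus\{0\}$. On $\{h\le1\}$, the function $p_x$ and each of its derivatives are $O(e^{-\gamma/h})$, uniformly in $x\in U$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction.} By \eqref{eq:level}, $\cN$ has finitely many elements of positive level. Let $P_+$ be their product, and put $F(z)=\sum_wc_w^0(x)e^{-(wx)\cdot z}$. We have $G_w(x)=G_w^0(x)P_+(wx)/P_+(x)$, so
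\[
p_x=\frac{\prod_{i\notin I_0}\ell_i(x)}{P_+(x)}\,P_+(-\nabla)F .
\]
The prefactor is bounded on $U$, so it suffices to treat $F$. Convergence follows from Lemma~\ref{lem:growth} and \eqref{eq:gauss}. These also give the crude bound
\begin{equation}\label{eq:crude}
|\nabla^mF(z)|\le C_m\,e^{C_*/h(z)}\qquad(h(z)\le2),
\end{equation}
where $C_*$ does not depend on $m$.

\emph{Step 2: decay in $L^1$.} The function $F$ satisfies the hypotheses of Lemma~\ref{lem:kato} with $\lambda=K(x)$, and it vanishes on $F_i$ for $i\notin I_0$. Choose $y\in\R^d$, not proportional to $a$, with $R^{\mathsf T}y>0$. Then $y\ge0$ and $y\cdot\Sigma y>0$. Put $\omega(z)=C-(y\cdot z)^2/h(z)^2$, with $C$ so large that $\omega\ge1$ on the orthant. Since $\Sigma a=0$,
\[
\cG\omega=-\frac{y\cdot\Sigma y}{h^2}+O\Bigl(\frac1h\Bigr),\qquad R_i\cdot\nabla\omega\le0\quad(i\in I_0).
\]
Take $f=\psi(h)\omega$, where $\psi\ge0$ is smooth with compact support in $(0,r_0)$, and $r_0$ is small. The boundary terms of $\cB(f,|F|)$ are nonpositive, and
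\[
\cG f-K(x)f\le-h(b)\bigl(\psi'(h)+\gamma h^{-2}\psi(h)\bigr)\omega .
\]
Let $M(r)$ be the integral of $\omega|F|$ over the slice $\{h=r\}$. Lemma~\ref{lem:kato} gives
\[
\int_0^{r_0}\bigl(\psi'(r)+\gamma r^{-2}\psi(r)\bigr)M(r)\,dr\le0 .
\]
This says that $e^{\gamma/r}M(r)$ is nondecreasing on $(0,r_0)$. Hence $M(r)\le Ce^{-\gamma/r}$.

\emph{Step 3: interpolation.} On a bounded convex domain, the Gagliardo--Nirenberg inequality \cite{Nir} states that $\|F\|_{C^j}\le C\|F\|_{L^1}^{\theta}\|F\|_{C^m}^{1-\theta}$ for $j<m$ and $\theta=\frac{m-j}{m+d}$. Apply it on $\{r\le h\le2r\}$, rescaled to unit size. With Step 2 and \eqref{eq:crude}, it bounds $|\nabla^jF|$ there by a power of $r$ times $\exp\bigl(((1-\theta)C_*-\theta\gamma)/r\bigr)$. The exponent is negative when $m$ is large. All the constants are uniform in $x\in U$.
\end{proof}

\subsection{Computation of the normalizing constant}

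For $J\subset I$ let $R_J$ be the corresponding principal submatrix of $R$. For $w\in W_J$ put $c_w^J=c_w/\prod_{i\notin J}\ell_i$, which is regular on $U$. For $x\in U$ supported in $J$ and $z\in\R_+^J$, put
\[
p_x^J(z)=\sum_{w\in W_J}c_w^J(x)\,e^{-(wx)\cdot z},\qquad M_J=\int_{\R_+^J}p_0^J,\qquad M_\emptyset=1 .
\]
Thus $p_x^I=p_x$. For $J\ne I$ the sum is finite, and by Proposition~\ref{prop:coef} it solves the system \eqref{eq:pde} for the data restricted to $J$, with $\lambda=K(x)$.

\begin{proposition}[Total mass]\label{prop:mass}
The function $p_0^J$ is Schwartz, and $M_J=(-1)^{|J|}\det R_J$.
\end{proposition}

\begin{proof}
Fix $i\in J$. If $J=I$ and some index $j_0$ has negative level, choose $i\ne j_0$. For small $\varepsilon\ge0$ let $x=\varepsilon(R_J^{\mathsf T})^{-1}e_i$. Then $x\ge0$ and
\[
\ell_i(x)=\varepsilon,\qquad \ell_j(x)=0\quad(j\in J\setminus\{i\}),\qquad x_i=\varepsilon\,\frac{\det R_{J\setminus\{i\}}}{\det R_J}.
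\]
By Proposition~\ref{prop:coef}(i), only two kinds of terms remain in $p_x^J$. The first have $\supp w=J$. The second have $\supp w=J\setminus\{i\}$; they are finite in number, and they disappear when $\varepsilon=0$. By \eqref{eq:supp}, all the remaining exponents lie in $(0,\infty)^J$.

If $J=I$ and $j_0$ has negative level, a nonzero term also requires $\ell_{j_0}(w^{-1}0)>0$. By \eqref{eq:level} this leaves a finite set of $w$, independent of $\varepsilon$. If $J=I$ and no level is negative, Proposition~\ref{prop:flat} applies, and Lemma~\ref{lem:growth} and \eqref{eq:gauss} control the series on $\{h\geq1\}$. In every case $p_x^J$ is Schwartz and solves \eqref{eq:pde} on the closed orthant.

Taking $f=1$ in \eqref{eq:green} gives $K(x)\int p_x^J=0$. For small $\varepsilon>0$ we have $K(x)<0$, so $\int p_x^J=0$. The integral of the terms of the second kind is
\[
\frac{\ell_i(x)}{x_i}\sum_{\supp w=J\setminus\{i\}}\frac{c_w^{J\setminus\{i\}}(x)}{\prod_{j\in J\setminus\{i\}}(wx)_j}\ \xrightarrow[\varepsilon\to0]{}\ \frac{\det R_J}{\det R_{J\setminus\{i\}}}\,M_{J\setminus\{i\}} .
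\]
The integral of the sum of the terms of the first kind tends to $M_J$. This is clear when the sum is finite. Otherwise, this sum is uniformly bounded on $\{h\le1\}$ by Proposition~\ref{prop:flat}, and it decays exponentially on $\{h\ge1\}$, uniformly in $\varepsilon$, so dominated convergence applies. Hence $M_J/\det R_J=-M_{J\setminus\{i\}}/\det R_{J\setminus\{i\}}$, and we conclude by induction on $|J|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The statements on $c_w$ follow from \eqref{eq:product} and Proposition~\ref{prop:coef}. By Proposition~\ref{prop:mass}, $(-1)^dp_0/\det R$ is a Schwartz solution of \eqref{eq:pde} with $\lambda=0$ and integral $1$. By Proposition~\ref{prop:char}(i) it is the density of $\bpi$. The positivity of the exponents and the finiteness at negative level were shown in the last proof. The behaviour at the origin is Proposition~\ref{prop:flat}.
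\end{proof}

\subsection{The particle systems}\label{sec:part}

Let $N\ge2$ and $\sigma_1=\dots=\sigma_N=1$. Then $\xi_{01}=\xi_{N-1,N}=\frac\pi4$, and $\xi_{i,i+1}=\frac\pi3$ for $1\le i\le N-2$. Pairs with $|i-j|\geq2$ have angle $\frac\pi2$ and satisfy (M). From \eqref{eq:angles},
\begin{equation}\label{eq:cots}
\cot\varphi_{01}=q_0,\quad\cot\varphi_{10}=1-2q_1,\quad
\cot\varphi_{i,i+1}=\frac{2q_i-1}{\sqrt3},\quad\cot\varphi_{i+1,i}=\frac{1-2q_{i+1}}{\sqrt3}.
\end{equation}
The pair $(N-1,N)$ is obtained by the symmetry $q_i\mapsto1-q_{N-i}$.

Take $\delta_0=0$ and $\delta_{N+1}=\frac12$, and put $v_j=\delta_j+k_j$, where $k_j=x_j-x_{j-1}$. For $1\le i\le N-1$, the map $s_i$ exchanges $v_i$ and $v_{i+1}$, and
\[
\ell_i=q_i(v_i-\delta_i)-(1-q_i)(v_{i+1}-\delta_{i+1}).
\]
The map $s_0$ sends $v_1$ to $-v_1$, and $s_N$ sends $v_N$ to $1-v_N$. We have $\ell_0=x_0$ if $q_0=1$, and $\ell_0=\delta_1-v_1$ if $q_0=0$. Likewise $\ell_N=x_N$ if $q_N=0$, and $\ell_N=v_N-\delta_N$ if $q_N=1$.

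\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:particles}(i) and of Corollary~\ref{cor:closed}]
In case (a), \eqref{eq:cots} gives (M) for every pair. In case (b), it gives (M) for the two outer pairs. The adjacent inner pairs satisfy (Y), since $2\ell_i=\beta-(v_{i+1}-v_i)$. So Theorem~\ref{thm:main} applies.

On $\{K=0\}$ we have $x_N=\sum_j(v_j^2-\delta_j^2)$, and $x\cdot z=x_Nh(z)-\sum_jk_jy_j$. Therefore $\Theta[P]=\sum_w\sgn(w)P(w0)e^{-(w0)\cdot z}$. Let $\hat P$ be the product of $P$ with $x_0$ (if $q_0=1$) and $x_N$ (if $q_N=0$). We check that $\hat P/\ell_i$ is $s_i$-invariant for every $i$, using $\Gamma(t+1)=t\Gamma(t)$.

In case (a), consider the factors with a fixed $i<r$. The $j$th one is even in $v_j$ for $j\le i$, and invariant under $v_j\mapsto1-v_j$ for $j>i$. The first form is $\delta_i-v_j$ times the second. So their product is invariant under $s_j$ for $j\neq i$, and its quotient by $\ell_i=v_i-\delta_i$ is invariant under $s_i$. In the same way, the factors with a fixed $i>r$ account for $\ell_{i-1}=\delta_i-v_i$. In case (b), it suffices to note that $\Phi(1-t)=\Phi(t)$ and that $\Phi(t)/(t-\beta)$ is even.

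It follows from \eqref{eq:cw} that $c_w(x)=\sgn(w)\hat P(wx)\prod_i\ell_i(x)/\hat P(x)$. As $x\to0$, the ratio $\hat P/\prod_i\ell_i$ tends to $(-1)^{|I_0|}P^*$ in case (a), and to $(-2)^{N-1}P^*$ in case (b). The remaining arguments of $\Gamma$ are positive, so $P^*\ne0$. In case (a), $Q$ is nilpotent and $\det R=1$. In case (b), $\det R=N2^{1-N}$. Substituting in \eqref{eq:main}, and replacing the factors $x_0$ and $x_N$ by $-\partial_0$ and $-\partial_N$, gives the corollary.
\end{proof}

\section{Necessity of the conditions}\label{sec:nec}

In this section $d\ge3$, all levels are nonnegative, and $\bpi$ has a density of the form \eqref{eq:series}. We set $c=0$ outside $S$.

\subsection{Constraints on the exponents}

\begin{lemma}\label{lem:S}
\begin{itemize}
\item[(i)] $S\subset\{K=0\}$, and $c(x)\ell_i(s_ix)+c(s_ix)\ell_i(x)=0$ on this quadric. In particular,
\begin{equation}\label{eq:move}
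x\in S\ \text{ and }\ \ell_i(s_ix)\ne0\quad\Longrightarrow\quad s_ix\in S\ \text{ and }\ s_ix\ne x .
\end{equation}
\item[(ii)] $S$ is infinite.
\item[(iii)] For each pair $i\neq j$, there is an integer $n\ge0$ such that $\varphi_{ij}+\varphi_{ji}+n\xi_{ij}\in\pi\Z$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) In the open orthant $\cG^*p=0$, and we may differentiate term by term. Uniqueness of Dirichlet expansions gives $K=0$ on $S$. By \eqref{eq:param}, the series then converges with all its derivatives on the half-space $\{h>0\}$, where it is analytic. By Proposition~\ref{prop:char}(ii) it satisfies \eqref{eq:pde} with $\lambda=0$. The only points of the quadric that share the coordinates $(x_j)_{j\ne i}$ with $x$ are $x$ and $s_ix$. Identifying coefficients in $D_ip=0$ on $F_i$ gives the relation.

(ii) Suppose that $S$ is finite. Then $p$ is entire. Let $p_n$ be the first nonzero homogeneous term of its Taylor series at $0$; it is nonnegative on the orthant. The relation $\cB(f,p)=0$, applied to functions of $h$, gives
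\[
h(b)\int\psi(h/\varepsilon)\,p=\frac12\sum_i\Sigma_{ii}\,h(R_i)\int_{F_i}\psi(h/\varepsilon)\,p,\qquad\psi\in C_c^\infty(0,\infty).
\]
The left side is $O(\varepsilon^{n+d})$. The terms of order $\varepsilon^{n+d-1}$ on the right show that $p_n=0$ on each face $F_i$ of positive level. There is such a face, because $R$ is invertible. The lowest order term of $D_ip=0$ gives $\partial_ip_n=0$ on this face, so $z_i^2$ divides $p_n$. Since $\Sigma_{ii}>0$, the lowest power of $z_i$ then cannot cancel in the equation $\nabla\cdot\Sigma\nabla p_n=0$. This is a contradiction.

(iii) If $\kappa_{ij}=0$, take $n=0$. Otherwise $p$ vanishes on $F_{ij}$, and its expansion in $(z_i,z_j)$ starts at some degree $n\ge1$. Write $(z_i,z_j)=(\langle n_i,\zeta\rangle,\langle n_j,\zeta\rangle)$, and identify the wedge with $\{0\le\arg\zeta\le\xi_{ij}\}\subset\mathbb C$. At a generic point of $F_{ij}$ the leading term is harmonic, so it equals $\operatorname{Re}(A\zeta^n)$ with $A\ne0$. The two boundary conditions give $\operatorname{Re}(Ae^{-\mathrm i\varphi_{ij}})=\operatorname{Re}(Ae^{\mathrm i(n\xi_{ij}+\varphi_{ji})})=0$, whence the claim.
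\end{proof}

Suppose that $W_{ij}$ is finite. For $l\in\{i,j\}$, let $A_l$ and $A_l'$ be the products of $\ell_l\circ g$ over the rotations and over the reflections $g\in W_{ij}$ respectively. On a free orbit, the relations of Lemma~\ref{lem:S}(i) form a cyclic linear system. If the orbit meets $S$, the determinant of this system vanishes:
\begin{equation}\label{eq:cycle}
A_i'A_j=A_iA_j'\quad\text{at every $x\in S$ whose $W_{ij}$-orbit is free.}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:converse}}

Sufficiency is Theorem~\ref{thm:main}. For necessity, identify $\{K=0\}$ with $\R^N$ through $k$. By Lemma~\ref{lem:S}(ii), $S$ is unbounded. By \eqref{eq:level}, the zero sets of the $\ell_i$ are bounded. Applying \eqref{eq:move} letter by letter, we obtain the following fact.
\begin{quote}
For each $w\in W$, every sufficiently distant $x\in S$ satisfies $wx\in S$. If $w$ is conjugate to some $s_i$, it also satisfies $wx\ne x$.
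\end{quote}

\emph{Step 1: the linear part of $W$ is finite.} Let $g$ be the product of two conjugates of generators, with nonparallel mirrors. It is a rotation. For a distant $x\in S$, all the points $g^nx$ are distant, so they lie in a bounded part of $S$. As $x$ is not on the axis, $g$ has finite order. Thus all the angles between these mirrors are rational multiples of $\pi$. Their cosines lie in the field generated by the $\cos\xi_{ij}$. The algebraic numbers in a finitely generated field have bounded degree, so only finitely many angles occur. By compactness of the sphere, the mirrors have finitely many unit normals. These normals span $\R^N$ and are permuted by the linear part of $W$, which is therefore finite.

\emph{Step 2: $W$ is an affine Weyl group.} The group $T$ of translations in $W$ has finite index, so it is finitely generated. Let $T_0\subset T$ be a lattice in the span of $T$. If $T$ were not discrete, some $\tau\in T$ would have infinite order modulo $T_0$. Let $\tau_n$ be the representative of $n\tau$ in a fixed bounded fundamental domain of $T_0$ containing $0$. The differences $\tau_{n+1}-\tau_n$ take finitely many values. For a distant $x\in S$, all the points $x+\tau_n$ would then lie in $S$, which is impossible.

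So $W$ is discrete. Every orbit meets $\mathcal A$, at its point nearest to $0$, and hence $T$ has rank $N$. The rotation $s_is_j$ preserves this lattice, so $2\cos2\xi_{ij}\in\Z$. This gives $\pi/\xi_{ij}\in\{2,3,4,6\}$.

\emph{Step 3: each pair satisfies (M) or (Y).} Take a distant $x\in S$, and a basis $\tau_1,\dots,\tau_N$ of $T$ with $\langle\tau_l,k(x)\rangle\ge0$. The points $x+\sum_l\nu_l\tau_l$, with integers $\nu_l\geq0$, are at least as distant as $x$. So they lie in $S$ and satisfy \eqref{eq:cycle}. It follows that $A_i'A_j=A_iA_j'$ as polynomials in $k$.

By \eqref{eq:level}, each factor is a positive multiple of $|k|^2$ plus an affine function. It is irreducible over $\R$, since $N\ge2$. If (Y) fails, no $\ell_i\circ g$ is proportional to any $\ell_j\circ g'$. Unique factorization then shows that $\ell_i=\ell_i\circ g$ for some reflection $g\in W_{ij}$, and likewise for $\ell_j$. This is (M). \qed

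\subsection{End of the proof of Theorem~\ref{thm:particles}}

We shall use the following remark twice. If a reflection $g\in W_{ij}$ moves a point $x$, and an affine function $u$ satisfies $u(gx)=u(x)$, then $u\circ g=u$.

\begin{proof}[Proof of necessity in (i)]
\emph{Step 1: the outer collisions.} Suppose that $0<q_0<1$. By \eqref{eq:cots} and Lemma~\ref{lem:S}(iii), neither $\varphi_{01}$ nor $\varphi_{10}$ is a multiple of $\frac\pi4$. So no reflection of $W_{01}$ fixes $\ell_1$. Let $x\in S$ be distant. On its $W_{01}$-orbit, $\ell_0\ge\gamma|k|^2$ and $|\ell_1|\le C|k|$.

Assume first that this orbit is free. On the plane of the orbit, $A_l-A_l'$ is anti-invariant and has degree at most $4$. Hence $A_l-A_l'=\alpha_lV$, where $V$ is the product of the equations of the four mirrors, and $\alpha_l$ depends only on $\bar\ell_l$. By unique factorization of the top degree terms, $\alpha_1\ne0$. Now \eqref{eq:cycle} gives $\alpha_1A_0=\alpha_0A_1$. This is impossible, since $A_0\geq\gamma|k|^8$ and $|A_1|\le C|k|^4$.

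Assume now that the orbit is not free. By \eqref{eq:move} it is not a single point. So it is a path with four points, any two of which are exchanged by a reflection. By the remark, $\ell_1$ vanishes at no more than one of them. At any point where $\ell_1\neq0$, Lemma~\ref{lem:S}(i) has two consequences: if the point is an end of the path, then $c$ vanishes there; and if $c$ vanishes there, then it vanishes at the neighbours. Starting from the ends, we find that $c=0$ on the whole path. This contradicts $x\in S$.

Hence $q_0\in\{0,1\}$, and by symmetry $q_N\in\{0,1\}$.

\emph{Step 2: the inner collisions.} By Lemma~\ref{lem:S}(iii) and \eqref{eq:cots}, we now have $q_1\in\{0,\frac12,1\}$. For $1\le i\le N-2$, they also give $q_i=q_{i+1}$ or $\{q_i,q_{i+1}\}=\{0,1\}$. So the inner collisions are all one-sided or all symmetric.

\emph{Step 3: the drifts.} Suppose that they are all symmetric, and that $b_i\ne b_{i+1}$ for some $1\le i\le N-2$. Let $d_1,d_2,d_3$ be the cyclic differences of $(v_i,v_{i+1},v_{i+2})$. For $l\in\{i,i+1\}$ we have $8A_l=\prod_r(b_l-d_r)$ and $8A_l'=\prod_r(b_l+d_r)$. On a free orbit $d_1d_2d_3\neq0$, and \eqref{eq:cycle} becomes
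\[
d_1^2+d_2^2+d_3^2=2\,(b_i^2+b_ib_{i+1}+b_{i+1}^2).
\]
If one $d_r$ is zero and the other two are large, then $\ell_i$ and $\ell_{i+1}$ do not vanish on the orbit, and \eqref{eq:move} shows that the orbit does not meet $S$. Hence the $d_r$ are bounded on $S$.

Take a sequence in $S$ which tends to infinity, and along which each $|v_j-v_{i+1}|$ is either bounded or tends to infinity. If all of them are bounded, then $|v_1|\to\infty$, and by \eqref{eq:move} we may apply $s_0$, after which $|v_1-v_{i+1}|\to\infty$. So we may assume that some $|v_j-v_{i+1}|$ tends to infinity. Choose such a $j$ nearest to $i+1$. By \eqref{eq:move}, adjacent transpositions move $v_j$ to position $i$ or $i+2$ without leaving $S$. This contradicts the boundedness of the $d_r$.
\end{proof}

\begin{proof}[Proof of (ii)]
Write $\xi=\xi_{01}$, so that $\cos\xi=|n_0|/|n_1|$. From \eqref{eq:angles} we get $\varphi_{10}=2\xi$ and $\tan\varphi_{01}=2\tan\xi$.

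Suppose that $\xi/\pi$ is rational. By Lemma~\ref{lem:S}(iii), so is $\varphi_{01}/\pi$. Then $2\sin(\varphi_{01}+\xi)$ and $2\sin(\varphi_{01}-\xi)$ are nonzero algebraic integers, and all their conjugates have modulus at most $2$. The first is three times the second, which has a conjugate of modulus at least $1$. This is impossible.

Suppose that $\xi/\pi$ is irrational, and let $x\in S$ be distant. Its $W_{01}$-orbit is an infinite path, lying on a circle on which $\ell_0\neq0$. The points reached from $x$ along this path without leaving $S$ form a finite segment. By \eqref{eq:move}, $s_0$ acts on this segment without fixed points, and $\ell_1\circ s_1$ vanishes at both ends. The two ends are therefore distinct, and are exchanged by a reflection $s_0(s_1s_0)^n$. By the remark, this reflection fixes $\ell_1\circ s_1$. On the other hand, $\varphi_{10}=2\xi$ means that $s_0s_1s_0$ fixes $\ell_1$, so $s_1s_0s_1s_0s_1$ also fixes $\ell_1\circ s_1$. A nonzero planar vector cannot be fixed by two distinct reflections, and we have a contradiction.
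\end{proof}

\appendix
\section{Appendix: The basic adjoint relationship with a singular covariance}

Write $X(t)=B(t)-bt$. By \cite{HR}, the process $L$ in \eqref{eq:SRBM} is the unique continuous solution of
\[
L=\Psi(L),\qquad \Psi(L)_i(t)=\sup_{s\le t}\bigl((QL)_i(s)-z_i-X_i(s)\bigr)^+ ,
\]
and it depends continuously on $z$. In particular $L(1)\le R^{-1}\sup_{s\le1}|X(s)|$ componentwise, so $L(1)$ is integrable for any initial law.

\begin{lemma}[Uniqueness]\label{lem:unique}
There is at most one invariant probability measure.
\end{lemma}

\begin{proof}
The process $Y=L+R^{-1}z$ satisfies $Z=X+RY$ and
\[
Y_i(t)=\max\Bigl((R^{-1}z)_i,\ \sup_{s\le t}\bigl((QY)_i(s)-X_i(s)\bigr)\Bigr).
\]
For two starting points and the same $X$, this equation and $R^{-1}\ge0$ show that $Y-Y'$ is bounded. Since $-X_i(s)\to+\infty$, the maximum is eventually attained at arbitrarily late times. The vector $\Delta$ with entries $\limsup_t|Y_i(t)-Y_i'(t)|$ therefore satisfies $\Delta\le Q\Delta$. Hence $\Delta=0$ and $Z-Z'\to0$.
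\end{proof}

We use the superposition principle \cite[Thm.~2.5]{Tre} in the following form. Let $\mu$ be a probability measure on $\R^d$, and let $V$ be a $\mu$-integrable Borel vector field with $\int(\frac12\nabla\cdot\Sigma\nabla f+V\cdot\nabla f)\,d\mu=0$ for all $f\in C_c^\infty$. Then on any bounded time interval, the martingale problem with covariance $\Sigma$ and drift $V$ has a continuous solution whose marginals all equal $\mu$.

\begin{lemma}[Sufficiency of the adjoint relationship]\label{lem:BAR}
Let $p$ be a continuous probability density on $\R_+^d$ which is integrable on each face. If $\cB(f,p)=0$ for all $f\in C_c^\infty(\R^d)$, then $p\,dz$ is invariant.
\end{lemma}

\begin{proof}
Take a smooth probability density which is positive on $(0,\varepsilon)^d$ and zero elsewhere. Let $p^\varepsilon$ and $\nu_i^\varepsilon$ be its convolutions with $p\,dz$ and with the measure $\frac12\Sigma_{ii}\,p|_{F_i}$. The function $p^\varepsilon$ is supported in the orthant. If $\nu_i^\varepsilon(z)>0$, then $z_i<\varepsilon$, and $p^\varepsilon(z)>0$ by continuity of $p$.

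The hypothesis shows that the superposition principle applies to $\mu=p^\varepsilon dz$ and $V=-b+\sum_iR_i\nu_i^\varepsilon/p^\varepsilon$, with $0/0=0$. On $[0,T]$ we obtain a continuous process
\[
Z^\varepsilon=Z^\varepsilon(0)+X+RL^\varepsilon,\qquad L_i^\varepsilon(t)=\int_0^t\frac{\nu_i^\varepsilon}{p^\varepsilon}\bigl(Z^\varepsilon(s)\bigr)\,ds,
\]
with marginal densities $p^\varepsilon$. Here $X$ is a Brownian motion with covariance $\Sigma$ and drift $-b$, independent of $Z^\varepsilon(0)$.

This process stays in the orthant, and $L_i^\varepsilon$ grows only when $Z_i^\varepsilon\le\varepsilon$. With $z=Z^\varepsilon(0)$, we therefore have $\Psi(L^\varepsilon)\le L^\varepsilon\le\Psi(L^\varepsilon)+\varepsilon\mathbf 1$. Let $(Z,L)$ be the solution of \eqref{eq:SRBM} with the same $z$ and $X$. The vector $\Delta$ with entries $\sup_{t\le T}|L_i^\varepsilon-L_i|$ satisfies $\Delta\le Q\Delta+\varepsilon\mathbf 1$, so $|Z^\varepsilon(T)-Z(T)|\le C\varepsilon$. Thus the process started with density $p^\varepsilon$ is, at time $T$, within $C\varepsilon$ of a variable with density $p^\varepsilon$. We conclude by letting $\varepsilon\to0$ and using continuity in the starting point.
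\end{proof}

\end{document}
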